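\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Fluctuations in the Homogenization of Obstacle and Stefan Problems with Random Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the random fluctuations in the homogenization of the obstacle problem and of the one-phase Stefan problem, when both the conductivity and the latent heat are random and oscillate at scale $\eps$. In every dimension $d\ge2$, the solution and the fluid region, centered at their means and divided by $\eps^{d/2}$, converge jointly to Gaussian fields. The limit is described by a linear equation in the homogenized fluid region, with a white noise source and a Dirichlet condition on the free boundary. No smoothness of the free boundary is assumed. For the Stefan problem the result is global in time and holds across singularities. For the obstacle problem it requires a potential-theoretic condition, which we verify at all but countably many times of a Hele-Shaw flow.
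\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}
This paper concerns the random fluctuations of the solution, and of its free boundary, in the problem
\begin{equation}\label{e.rpde}
\left\{
\begin{aligned}
&\kappa\,\partial_tu^\eps-\nabla\cdot\big(a(\tfrac x\eps,\om)\nabla u^\eps\big)+f(\tfrac x\eps,\om)\chi^\eps=g(x),\qquad x\in\R^d,\\
&u^\eps\ge0,\qquad 0\le\chi^\eps\le1,\qquad \chi^\eps=1\ \text{ on }\{u^\eps>0\}.
\end{aligned}\right.
\end{equation}
Here $d\ge2$, the fields $a$ and $f$ are stationary and positive, $g\ge0$ has compact support, and $\kappa\in\{0,1\}$. For $\kappa=0$ there is no time variable, and \eqref{e.rpde} is the obstacle problem. With $tg$ in place of $g$, it describes the Hele-Shaw flow at time $t$ in a medium of permeability $a$ and porosity $f$. For $\kappa=1$ we impose $u^\eps(0,\cdot)=0$, and \eqref{e.rpde} is the one-phase Stefan problem in Duvaut's form. Then $\partial_tu^\eps$ is the temperature, $f$ the latent heat and $g$ the initial enthalpy. Outside the support of $g$, the function $\chi^\eps$ is the indicator of the fluid region $\{u^\eps>0\}$.

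As $\eps\to0$, $u^\eps$ converges to the solution of the problem with constant effective coefficients,
\begin{equation}\label{e.hpde}
\kappa\,\partial_t\bar u-\nabla\cdot\bar a\nabla\bar u+\bar f\bar\chi=g,\qquad \bar u\ge0,\quad 0\le\bar\chi\le1,\quad \bar\chi=1\ \text{ on }\Om:=\{\bar u>0\}.
\end{equation}
Results of this type, including convergence of the free boundaries, are due to Rodrigues \cite{Ro} for the periodic Stefan problem and to Kim and Mellet \cite{KM1,KM2} for Hele-Shaw and Stefan problems in random media. Aleksanyan and Kuusi \cite{AK} proved quantitative homogenization and large-scale regularity of the free boundary for the obstacle problem. We find the next order, namely the size and the limit law of the fluctuations. To our knowledge, no such law was known for any of these three problems, even for constant $a$.

Much more is known in the absence of a free boundary. Gaussian limits were obtained for random potentials in \cite{FOP,Bal}, and for linear equations in divergence form by Gu and Mourrat \cite{GM} and by Duerinckx, Gloria and Otto \cite{DGO}. Bal and Jing \cite{BJ} treated semilinear equations with a $C^2$ nonlinearity in dimensions two and three. Linearization and optimal error estimates for quasilinear equations were studied in \cite{AFK,FN}. These nonlinear results use bounds on derivatives of the nonlinearity, whereas the nonlinearity in \eqref{e.rpde} is the Heaviside graph. Gaussian fluctuations of a growing set are also known for internal DLA with a point source \cite{JLS}, and with extended sources in the plane \cite{Da}. There the randomness lies in the walkers and the limiting shape is smooth.

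Our starting point is the idea of \cite{BJ}. The difference of two solutions solves a linear equation whose potential is a difference quotient of the nonlinearity. Uniform estimates then show that only the equation linearized at $\bar u$ matters in the limit. We apply this to a penalized form of \eqref{e.rpde}, which is semilinear. The potential is now huge near the contact set, so we can use only its sign and its support. The solution $v$ of the adjoint linearized equation gives the response of an observable to a change of the medium in one cell. The main part of this response is
\[
\int_{\text{cell}}\nabla v\cdot(a-a')\nabla u^\eps .
\]
The gradient of $v$ may blow up near the free boundary, on whose shape we have no control. However, at distance $r$ from the contact set, $\nabla v$ is at most of order $1/r$ and $\nabla u^\eps$ is at most of order $r$. \emph{The product is therefore bounded, whatever the shape of the free boundary.} This reduces the problem to dominated convergence, and the limit has to be computed only away from $\partial\Om$. The potential turns into a Dirichlet condition on $\partial\Om$.

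We use two further tools from earlier work. One is the large-scale Lipschitz estimate of Armstrong and Smart \cite{AS}. The other is the martingale decomposition with stationary increments, which Biskup, Salvi and Wolff \cite{BSW} used for the effective conductance. The related use of the Efron--Stein inequality to linearize a functional whose derivative converges appears in \cite{dBL}.

Section \ref{s.main} states the assumptions and results. Section \ref{s.homog} contains the uniform estimates and the homogenization theory. The bound on the response and the variance estimate are proved in Section \ref{s.quant}, and the limit law in Section \ref{s.distr}. Section \ref{s.disc} shows that the limit is not degenerate and lists what remains open.

\section{Assumptions and Main Results}\label{s.main}

\subsection{Assumptions}
Let $\om=(\om_z)_{z\in\Z^d}$ be independent and identically distributed random variables with values in a measurable space, and set $(\tau_z\om)_w=\om_{w+z}$.

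\begin{itemize}
\item[{[A1]}] The fields $a$ and $f$ are jointly measurable, and $(a,f)(y+z,\om)=(a,f)(y,\tau_z\om)$ for $z\in\Z^d$. For some $\rho\ge1$, the value $(a,f)(y,\om)$ depends only on the $\om_z$ with $|z-y|<\rho$.
\item[{[A2]}] The matrix $a$ is symmetric, $\Lambda^{-1}I\le a\le\Lambda I$, and $\Lambda^{-1}\le f\le\Lambda$. The function $g\ge0$ is bounded and has compact support.
\end{itemize}
This covers random checkerboards and Poisson inclusions of bounded size. The fields may be discontinuous and correlated with each other, and the contrast is arbitrary. We denote by $\bar a$ the usual homogenized matrix and set $\bar f=\E\int_{[0,1]^d}f$.

Let $\cO=\R^d$ if $\kappa=0$, and $\cO=(0,\infty)\times\R^d$ if $\kappa=1$. Thus $\Om$ is an open subset of $\cO$, and $\partial\Om$ denotes its boundary in $\cO$. For $\kappa=1$ we write $\Om_t$ for its time slices. To identify the limit, we assume that the source lies inside the fluid.

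\begin{itemize}
\item[{[A3]}] If $\kappa=0$, then $\supp g\subset\Om$. If $\kappa=1$, then $\supp g\subset\Om_t$ for all $t>0$.
\end{itemize}
For example, [A3] holds if $g>\bar f$ on a bounded open set with $C^2$ boundary and $g=0$ elsewhere. Indeed, $\bar u$ is a positive supersolution in that set, and $\nabla\bar u=0$ wherever $\bar u=0$. Hopf's lemma then excludes zeros on the boundary of the set. The last assumption is needed only when $\kappa=0$.

\begin{itemize}
\item[{[S]}] Every $w\in H^1(\R^d)$ that vanishes a.e.\ outside $\Om$ belongs to $H^1_0(\Om)$.
\end{itemize}

We next define the limiting noise. Let $\om'$ be an independent copy of $\om$, and let $(a',f')$ be the coefficients obtained on replacing $\om_0$ by $\om_0'$. For $s\in[0,1]$ put
\[
(a_s,f_s)=s(a,f)+(1-s)(a',f').
\]
Let $H^s_p$ be an $a_s$-harmonic function on $\R^d$ that differs from $p\cdot y$ by a sublinear function; see Lemma \ref{l.homog}. Define a random element of $\R^{d\times d}\times\R$ by
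\begin{equation}\label{e.Gamma}
\Gamma=\left(\Big(\int_0^1\!\!\int_{B_\rho}\nabla H^s_{e_i}\cdot(a-a')\nabla H^s_{e_j}\,dy\,ds\Big)_{i,j},\ \int_{B_\rho}(f-f')\,dy\right).
\end{equation}
Order $\Z^d$ lexicographically, and set
\[
\cF_z=\sigma(\om_w:w\preceq z),\qquad \cF_z^-=\sigma(\om_w:w\prec z),\qquad P_z=\E[\,\cdot\,|\cF_z]-\E[\,\cdot\,|\cF_z^-].
\]
Finally, let
\[
M=P_0\Gamma,\qquad Q=\E[M\otimes M].
\]
We denote by $W$ the $(\R^{d\times d}\times\R)$-valued Gaussian white noise on $\R^d$ with covariance $Q$, so that $\Var W(\xi)=\int\xi\cdot Q\xi\,dx$.

\medskip
\noindent\textbf{Notations.} When $\kappa=0$, all references to time are to be dropped. When $\kappa=1$, we fix $T$ such that the test functions vanish for $t\ge T$, and $\int dt$ is taken over $(0,T)$. The symbol $\iint$ denotes integration in $x$ and $t$. Unless stated otherwise, constants $C$ depend only on $d,\Lambda,\rho,g,T$. We assume $8\rho\eps\le1$ and write $f^\eps=f(\cdot/\eps)$.

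\subsection{Main results}
For $\psi,\zeta\in C_c^\infty(\cO)$, consider the observable
\[
Z^\eps(\psi,\zeta)=\iint\psi\,u^\eps+\zeta\,f^\eps\chi^\eps .
\]
The first term measures the solution, and the second the distribution of the fluid. Our first result gives the size of the fluctuations, with no condition on the free boundary.

\begin{theorem}\label{t.size}
Assume {\upshape[A1]} and {\upshape[A2]}. Then
\[
\Var Z^\eps(\psi,\zeta)\le C\eps^d\big(\|\psi\|_{C^1}+\|\zeta\|_{C^1}\big)^2 .
\]
\end{theorem}

Let $\cV$ be the closure of $C_c^\infty(\Om)$ in $L^2(dt;H^1(\R^d))$, so that $\cV=H_0^1(\Om)$ when $\kappa=0$. The adjoint linearized problem is
\begin{equation}\label{e.vbar}
-\kappa\,\partial_t\bar v-\nabla\cdot\bar a\nabla\bar v=\psi\ \text{ in }\Om,\qquad \bar v-\zeta\in\cV,\qquad \bar v=0\ \text{ for }t\ge T\text{ if }\kappa=1 .
\end{equation}
Under the hypotheses of the next theorem it has a unique solution (Lemmas \ref{l.unique} and \ref{l.vconv}), and the function
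\begin{equation}\label{e.xi}
\xi_{\psi,\zeta}(x)=\int\one_\Om(t,x)\,\big(-\nabla\bar v\otimes\nabla\bar u,\ \zeta-\bar v\big)(t,x)\,dt
\end{equation}
is bounded with compact support.

\begin{theorem}\label{t.clt}
Let $d\ge2$. Assume {\upshape[A1]--[A3]}, and also {\upshape[S]} if $\kappa=0$. Then for every $m>1+\frac{d+\kappa}2$,
\[
\eps^{-d/2}\big(u^\eps-\E u^\eps,\ f^\eps\chi^\eps-\E[f^\eps\chi^\eps]\big)\xrightarrow{\ \rm distribution\ }(Y_1,Y_2)\qquad\text{in }H^{-m}_{\rm loc}(\cO)^2,
\]
where $(Y_1,Y_2)$ is the centered Gaussian field defined by $Y_1(\psi)+Y_2(\zeta)=W(\xi_{\psi,\zeta})$.
\end{theorem}

Condition [S] fails only exceptionally. Call a point of $\partial\Om$ \emph{singular} if the complement of $\Om$ has Lebesgue density zero there.

\begin{theorem}\label{t.hs}
Let $\kappa=0$ and assume {\upshape[A1]--[A3]}.
\begin{itemize}
\item[(i)] If the set of singular points has zero capacity, then {\upshape[S]} holds.
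\item[(ii)] Consider the Hele-Shaw flow with sources $tg$, $t\ge1$. Conditions {\upshape[A3]} and {\upshape[S]} hold for all $t$ outside a countable set. At any finite number of such times, the convergence in Theorem \ref{t.clt} holds jointly, with the same noise $W$.
\end{itemize}
\end{theorem}

\begin{remark}
Write $W=(\Xi,N)$. Theorem \ref{t.clt} says that $Y_1$ solves, in the sense of duality,
\[
\kappa\,\partial_tY_1-\nabla\cdot\bar a\nabla Y_1=\nabla\cdot(\Xi\nabla\bar u)-N\ \text{ in }\Om,\qquad Y_1=0\ \text{ outside }\Om .
\]
If $a$ is constant and $\kappa=0$, then $Y_1=-\int_\Om G_\Om(\cdot,y)\,N(dy)$, with $G_\Om$ the Dirichlet Green's function. This is the counterpart of the formula in \cite{BJ}. If $f$ is constant, then $N=0$ and $Y_2$ is supported on $\partial\Om$. In that case $Y_2$ is the fluctuation of the free boundary itself. For $\kappa=1$, the fluctuation of the temperature is $\partial_tY_1$.
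\end{remark}

\section{Homogenization and Uniform Estimates}\label{s.homog}

\subsection{Well-posedness and uniform estimates}
A \emph{medium} is a pair $(b,h)$ of measurable functions on $\R^d$ obeying the bounds imposed on $(a,f)$ in [A2]. We use freely Caccioppoli's inequality and the De Giorgi--Nash--Moser estimates, whose constants are the same for all media. In particular, if $w\ge0$ and $|\nabla\cdot b\nabla w|\le F$ in $B_{2r}$, then
\begin{equation}\label{e.harnack}
\sup_{B_r}w\le C\big(\inf_{B_r}w+r^2F\big).
\end{equation}
The following nondegeneracy property is known \cite{BH}. We include a short proof.

\begin{lemma}\label{l.nondeg}
There is $c_0>0$ with the following property. Let $w\in H^1(B_r)$ be continuous and nonnegative, with $\nabla\cdot b\nabla w\ge\Lambda^{-1}\one_{\{w>0\}}$. If $\sup_{B_r}w\le c_0r^2$, then $w=0$ in $B_{r/2}$.
\end{lemma}

\begin{proof}
For $x\in B_{r/2}$ and $\ell\le r/2$, let $\mu(\ell)=\ell^{-2}\sup_{B_\ell(x)}w$. Testing with a cutoff function and using Caccioppoli's inequality gives
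\[
|\{w>0\}\cap B_{3\ell/4}(x)|\le C\mu(\ell)\ell^d .
\]
The local $L^2$--$L^\infty$ bound for subsolutions then gives $\mu(\ell/2)\le C\mu(\ell)^{3/2}$. If $c_0$ is small, $\mu(2^{-k}r)$ stays bounded as $k\to\infty$. Hence $w(x)=0$.
\end{proof}

For $\delta\in(0,1)$, let $\beta(r)=1-(1-r/\delta)_+^2$ for $r\ge0$, and $\beta(r)=2r/\delta$ for $r<0$. This function is $C^{1,1}$ and nondecreasing, and
\begin{equation}\label{e.beta}
\beta=1\ \text{ on }[\delta,\infty),\qquad \beta'\ge1/\delta\ \text{ where }\beta\le3/4 .
\end{equation}
The penalized problem in a ball $D$ is
\begin{equation}\label{e.pen}
\kappa\,\partial_tU-\nabla\cdot b\nabla U+h\beta(U)=g\ \text{ in }D,\qquad U=0\ \text{ on }\partial D,
\end{equation}
with $U(0,\cdot)=0$ if $\kappa=1$. We extend $U$ by zero outside $D$.

\begin{lemma}\label{l.well}
There is $R_0\le C$, with $\supp g\subset B_{R_0}$, such that the following holds for every medium $(b,h)$ and all $t\le T$.
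\begin{itemize}
\item[(i)] Problem \eqref{e.rpde} with coefficients $(b,h)$ has a unique solution $(u,\chi)$ with bounded support. It vanishes outside $B_{R_0}$, and $u\le C$.
\item[(ii)] Let $D=B_{R_0+5}$. Then $u\le U\le u+\delta$ and $\iint|\nabla(U-u)|^2\le C\delta$. Moreover $|\nabla\cdot b\nabla U|\le C$ in $D$, and $0\le\partial_tU\le\|g\|_\infty$ if $\kappa=1$. These last two bounds also hold for $u$.
\item[(iii)] Outside $\supp g$, the set $\partial\{u(t,\cdot)>0\}$ has measure zero, and $\chi=\one_{\{u>0\}}$ a.e.
\end{itemize}
\end{lemma}

\begin{proof}
We first work in an arbitrary large ball. Since $\beta$ is Lipschitz and nondecreasing, \eqref{e.pen} has a unique solution, and $U\ge0$. If $\kappa=1$, comparison gives $U\le t\|g\|_\infty$, and then $U(t)\le U(t+\tau)\le U(t)+\tau\|g\|_\infty$. Hence $|\nabla\cdot b\nabla U|\le C$ in both cases. The H\"older and energy estimates allow us to let $\delta\to0$, which produces a solution $(u,\chi)$ in the ball with the same bounds.

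For two solutions, $\chi_1\ge\chi_2$ on $\{u_1>u_2\}$. Testing with $(u_1-u_2)_+$ therefore gives the comparison principle, and hence uniqueness. The same test gives $u\le U\le u+\delta$, because $\chi=1$ on $\{u>U\}$ and $\beta(U)=1$ on $\{U>u+\delta\}$. Testing the equation for $U-u$ with $U-u$ gives the gradient bound in (ii).

Next, $u\le C$ independently of the ball. We have seen this for $\kappa=1$. For $\kappa=0$, testing with $\min(u/\eta,1)$ and letting $\eta\to0$ gives $|\{u>0\}|\le\Lambda\|g\|_{L^1}$. The energy estimate and the Faber--Krahn inequality then bound $\|u\|_{L^2}$, and the local bound for subsolutions gives $u\le C$.

Outside $\supp g$, the zero extension of $u(t,\cdot)$ satisfies the differential inequality of Lemma \ref{l.nondeg}. Applying that lemma with $c_0r^2=\sup u$ shows that $u$ vanishes outside a fixed ball. This proves (i) and (ii).

Let $x\in\partial\{u(t,\cdot)>0\}\setminus\supp g$ and let $r$ be small. By Lemma \ref{l.nondeg}, $u(t,y)>c_0r^2$ at some $y\in B_r(x)$. By \eqref{e.harnack}, $u(t,\cdot)>0$ in $B_{cr}(y)$. Thus $x$ is not a density point of the free boundary, and this part of the free boundary has measure zero. In the interior of the contact set, the equation gives $h\chi=g$ a.e. This proves (iii).
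\end{proof}

From now on we fix
\[
D=B_{R_0+5},\qquad \delta=\eps^{d+2}.
\]
We record one more estimate. If $U(t,\cdot)\le\delta$ and $g=0$ in $B_{4r}(x)$, then
\begin{equation}\label{e.ext}
\Big(\fint_{B_r(x)}|\nabla U|^2\Big)^{1/2}\le\frac{C\delta}r,\qquad \fint_{B_r(x)}\beta(U)\le\frac{C\delta}{r^2}.
\end{equation}
Indeed, $\nabla\cdot b\nabla U\ge h\beta(U)$ in that ball, also across $\partial D$. Caccioppoli's inequality gives the first bound, and a test with a cutoff function then gives the second.

\subsection{Homogenization theory}
We use one quantitative result, due to Armstrong and Smart \cite{AS}; see \cite[Theorem 3.3]{AKM}. Suppose $a$ is symmetric, uniformly elliptic and $\Z^d$-stationary, with a finite range of dependence. Then there is a random variable $X\ge1$ with finite moments of all orders, such that every $a$-harmonic function $w$ in $B_R$ satisfies
\begin{equation}\label{e.AS}
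\fint_{B_r}|\nabla w|^2\le C\fint_{B_R}|\nabla w|^2\qquad\text{whenever }X\le r\le R .
\end{equation}
We need a version that allows a source and a local change of the medium.

\begin{lemma}\label{l.lip}
There is $K=K(\om)\ge1$, with all moments finite, with the following property. Let $(b,h)$ be a medium with $b=a$ outside $B_\rho$. If $R\ge2\rho$ and $|\nabla\cdot b\nabla w|\le F$ in $B_R$, then
\[
\Big(\fint_{B_\rho}|\nabla w|^2\Big)^{1/2}\le K\Big(\frac1R\inf_{c\in\R}\Big(\fint_{B_R}|w-c|^2\Big)^{1/2}+RF\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{e.AS}, every $a$-harmonic $w$ in $B_R$, with $R\ge\rho$, satisfies
\begin{equation}\label{e.lip0}
\fint_{B_\rho}|\nabla w|^2\le C(X+\rho)^d\fint_{B_R}|\nabla w|^2 .
\end{equation}
Let $w$ be $b$-harmonic, and let $\tilde w$ be $a$-harmonic with the same values on $\partial B_R$. Energy estimates give
\[
\|\nabla(w-\tilde w)\|_{L^2(B_R)}\le C\|\nabla\tilde w\|_{L^2(B_\rho)},\qquad \|\nabla\tilde w\|_{L^2(B_R)}\le C\|\nabla w\|_{L^2(B_R)} .
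\]
So \eqref{e.lip0} also holds for $b$-harmonic functions.

For general $w$, let $R_k=2^{-k-1}R$ for $0\le k\le n$, where $\rho\le R_n<2\rho$. Let $w_k\in H_0^1(B_{R_k})$ solve $\nabla\cdot b\nabla w_k=\nabla\cdot b\nabla w$. Then $\fint_{B_{R_k}}|\nabla w_k|^2\le CR_k^2F^2$. On $B_\rho$ we write
\[
w=(w-w_0)+\sum_{k<n}(w_k-w_{k+1})+w_n .
\]
Apply \eqref{e.lip0} to $w-w_0$ in $B_{R_0}$ and to $w_k-w_{k+1}$ in $B_{R_{k+1}}$, and sum the geometric series. Caccioppoli's inequality for $w$ completes the proof.
\end{proof}

\begin{lemma}\label{l.homog}
For almost every $\om$, the following holds for every medium $(b,h)$ that equals $(a,f)$ outside $B_\rho$.
\begin{itemize}
\item[(i)] For each $p\in\R^d$ there is a $b$-harmonic function $H_p$ on $\R^d$ with
\[
\lim_{R\to\infty}R^{-2}\inf_c\fint_{B_R}|H_p-p\cdot y-c|^2\,dy=0 .
\]
Its gradient on $B_\rho$ is uniquely determined and linear in $p$, and $\|\nabla H_p\|_{L^2(B_\rho)}\le CK|p|$.
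\end{itemize}
Let now $x_\eps\to x$ and $(b^\eps,h^\eps)=(b,h)((\cdot-x_\eps)/\eps)$. Let $u^\eps$ and $U^\eps$ be the solutions of Lemma \ref{l.well} in this medium.
\begin{itemize}
\item[(ii)] If $w^\eps\rightharpoonup w$ in $H^1$ of a ball and $\nabla\cdot b^\eps\nabla w^\eps$ is bounded in $L^\infty$, then $b^\eps\nabla w^\eps\rightharpoonup\bar a\nabla w$ in $L^2$.
\item[(iii)] The functions $u^\eps$ and $U^\eps$ converge uniformly to $\bar u$. On each compact subset of $\Om$, $U^\eps>\delta$ for small $\eps$. Under {\upshape[A3]}, on each compact subset of $\cO\setminus\overline\Om$, $U^\eps\le\delta$ for small $\eps$.
\item[(iv)] Suppose that, in a neighborhood of $x$, $w^\eps\to w$ uniformly and $|\nabla\cdot b^\eps\nabla w^\eps|\le F$. If $w$ is differentiable at $x$ with gradient $p$, then $(\nabla w^\eps)(x_\eps+\eps\,\cdot)\to\nabla H_p$ in $L^2(B_\rho)$.
\end{itemize}
\end{lemma}

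\begin{proof}
For $b=a$, take $H_p=p\cdot y+\phi_p$, where $\phi_p$ is the usual corrector. By the ergodic theorem \cite[Chapter 7]{JKO}, almost surely
\begin{equation}\label{e.erg}
\nabla H_p(\cdot/\eps)\rightharpoonup p,\qquad (b\nabla H_p)(\cdot/\eps)\rightharpoonup\bar ap,\qquad h(\cdot/\eps)\rightharpoonup\bar f\qquad\text{in }L^2_{\rm loc}.
\end{equation}
For general $b$, add to this function the solution $k$, with $\nabla k\in L^2(\R^d)$, of $-\nabla\cdot b\nabla k=\nabla\cdot(b-a)(p+\nabla\phi_p)$. Since $\nabla k(\cdot/\eps)\to0$ in $L^2$, \eqref{e.erg} remains true. It also remains true after translation by $x_\eps$. Sublinearity follows from Rellich's theorem, and the rest of (i) follows from Lemma \ref{l.lip} with $R\to\infty$. Part (ii) follows from \eqref{e.erg} and the div-curl lemma.

By Lemma \ref{l.well}, the $u^\eps$ are equicontinuous and bounded in $L^2(dt;H^1)$. Along a subsequence, $u^\eps\to u_0$ uniformly and $h^\eps\chi^\eps\rightharpoonup\bar f\chi_0$. Here $0\le\chi_0\le1$, and $\chi_0=1$ on $\{u_0>0\}$. Applying (ii) to time averages of $u^\eps$ shows that $(u_0,\chi_0)$ solves \eqref{e.hpde}. Hence $u_0=\bar u$. Under [A3], both $\bar u$ and $g$ vanish near a compact subset of $\cO\setminus\overline\Om$. By Lemma \ref{l.nondeg}, $u^\eps$ vanishes on that subset for small $\eps$. Since $u^\eps\le U^\eps\le u^\eps+\delta$, this proves (iii).

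For (iv), apply the rescaled Lemma \ref{l.lip} in $B_r(x_\eps)$ to $w^\eps-\eps H_p((\cdot-x_\eps)/\eps)$. This gives
\[
\limsup_{\eps\to0}\|(\nabla w^\eps)(x_\eps+\eps\,\cdot)-\nabla H_p\|_{L^2(B_\rho)}\le CK\Big(\frac1r\sup_{|y|\le r}|w(x+y)-w(x)-p\cdot y|+rF\Big).
\]
Now let $r\to0$.
\end{proof}

\subsection{The linearized equation}
For the Hele-Shaw flow, we write $\bar u(t,\cdot)$ for the solution of \eqref{e.hpde} with $\kappa=0$ and source $tg$, and $\Om_t$ for its positivity set. A classical comparison with translates shows that both flows expand strictly.

\begin{lemma}\label{l.expand}
Assume {\upshape[A3]}. Then $\overline{\Om_t}\subset\Om_{t'}$ whenever $0<t<t'$ for the Stefan problem, and whenever $1\le t<t'$ for the Hele-Shaw flow.
\end{lemma}

\begin{proof}
For the Hele-Shaw flow, $(t'/t)\bar u(t,\cdot)$ solves the problem with a source not exceeding $t'g$. Hence $\bar u(t',\cdot)\ge(t'/t)\bar u(t,\cdot)$. In particular, [A3] holds for all $t\ge1$. Choose an open set $G$ with $\supp g\subset G\Subset\Om_t$. For all small $e\in\R^d$, we have $\bar u(t,\cdot+e)\le\bar u(t',\cdot)$ on $\overline G$. Outside $G$, both functions solve the problem with zero source, so the inequality holds everywhere. Thus $\Om_t-e\subset\Om_{t'}$ for all small $e$.

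For the Stefan problem, $\partial_t\bar u\ge0$ solves the homogeneous heat equation with matrix $\bar a$ in $\Om$. Suppose it vanished at a point of $\Om$. By the strong maximum principle, it would vanish on the whole vertical segment of $\Om$ below that point. Then $\bar u$ would vanish at that point, which is absurd. So $\partial_t\bar u>0$ in $\Om$.

Let $\tau=t'-t$ and $\supp g\subset G\Subset\Om_\tau$. The function $\bar u(r+\tau,x)-\bar u(r,x)$ has a positive minimum on $[0,t]\times\overline G$. Hence $\bar u(r,x+e)\le\bar u(r+\tau,x)$ there for small $e$. The inequality also holds at $r=0$, so comparison extends it outside $G$. We conclude as before.
\end{proof}

\begin{lemma}\label{l.unique}
Under the assumptions of Theorem \ref{t.clt}, the following hold.
\begin{itemize}
\item[(i)] The set $\partial\Om$ has measure zero.
\item[(ii)] If $y\in L^2(dt;H^1(\R^d))$ vanishes a.e.\ outside $\Om$, and also for $t\ge T$ when $\kappa=1$, then $y\in\cV$.
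\item[(iii)] Problem \eqref{e.vbar} has at most one solution.
\end{itemize}
\end{lemma}

\begin{proof}
For $\kappa=0$, these follow respectively from Lemma \ref{l.well}(iii), from [S], and from the energy estimate.

Let $\kappa=1$. By Lemma \ref{l.expand}, each vertical line meets $\partial\Om$ in at most one point, which gives (i). By the same lemma, the shifted function $y(t-\tau,x)$, set to zero for $t<\tau$, has compact support in $\Om$. Mollifying it and letting $\tau\to0$ gives (ii).

For (iii), let $y\in\cV$ be the difference of two solutions, and approximate it by $y_n\in C_c^\infty(\Om)$. Let $\alpha(t)$ be a cutoff function equal to one on $[0,T]$. Since $\Om_t$ increases with $t$, the function $\alpha(t)\int_0^ty_n\,dr$ has compact support in $\Om$. We use it as a test function and let $n\to\infty$. With $Y=\int_0^Ty\,dt$, we obtain
\[
\iint y^2+\frac12\int\nabla Y\cdot\bar a\nabla Y=0 .
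\]
Hence $y=0$.
\end{proof}

\section{Quantitative Estimates of the Fluctuations}\label{s.quant}

By Lemma \ref{l.well}(i), we may multiply the test functions by a fixed cutoff function and assume that they are supported in $D$. We normalize them so that $\|\psi\|_{C^1}+\|\zeta\|_{C^1}\le1$. Let $U^\eps$ solve \eqref{e.pen} in the medium $(a,f)(\cdot/\eps)$, and put
\[
\widetilde Z^\eps=\iint\psi\,U^\eps+\zeta f^\eps\beta(U^\eps).
\]
With $w=U^\eps-u^\eps$, the two equations give
\[
\widetilde Z^\eps-Z^\eps=\iint(\psi+\kappa\,\partial_t\zeta)\,w-\nabla\zeta\cdot a(\cdot/\eps)\nabla w .
\]
Therefore, by Lemma \ref{l.well}(ii),
\begin{equation}\label{e.penerr}
|\widetilde Z^\eps-Z^\eps|\le C\delta^{1/2}=C\eps^{d/2+1}.
\end{equation}

Let $\om^z$ be $\om$ with $\om_z$ replaced by $\om_z'$, and set $\Delta_z=\widetilde Z^\eps(\om)-\widetilde Z^\eps(\om^z)$. For $s\in[0,1]$, consider the medium
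\[
(b,h)=s(a,f)(\cdot/\eps,\om)+(1-s)(a,f)(\cdot/\eps,\om^z).
\]
Its derivative $(\dot b,\dot h)$ in $s$ is bounded and vanishes outside the ball $B^\eps:=B_{\rho\eps}(\eps z)$. Let $U=U_s$ solve \eqref{e.pen} in this medium, and set
\[
c=h\beta'(U)\ge0 .
\]
Let $v$ solve the adjoint linearized equation
\begin{equation}\label{e.v}
-\kappa\,\partial_tv-\nabla\cdot b\nabla v+c\,(v-\zeta)=\psi\ \text{ in }D,\qquad v=0\ \text{ on }\partial D,
\end{equation}
with $v=0$ for $t\ge T$ if $\kappa=1$. We extend $v$ by zero outside $D$.

\begin{lemma}\label{l.sens}
We have $\Delta_z=\eps^d\int_0^1\int J(s,t)\,dt\,ds$, where
\begin{equation}\label{e.J}
J(s,t)=\eps^{-d}\int_{B^\eps}\Big(-\nabla v\cdot\dot b\nabla U+(\zeta-v)\,\dot h\,\beta(U)\Big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{BJ}, the quotient $q=(U_{s'}-U_s)/(s'-s)$ solves a linear equation:
\[
\kappa\,\partial_tq-\nabla\cdot b\nabla q+h\,\frac{\beta(U_{s'})-\beta(U_s)}{U_{s'}-U_s}\,q=\nabla\cdot\dot b\nabla U_{s'}-\dot h\beta(U_{s'}).
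\]
The potential is nonnegative, and it is bounded for fixed $\delta$. By the energy estimate, $s\mapsto U_s$ is Lipschitz with values in $L^2(dt;H_0^1)$. Letting $s'\to s$, we see that it is differentiable and that
\[
\kappa\,\partial_t\dot U-\nabla\cdot b\nabla\dot U+c\,\dot U=\nabla\cdot\dot b\nabla U-\dot h\beta(U).
\]
The derivative of the observable is $\iint(\psi+c\zeta)\dot U+\zeta\dot h\beta(U)$. Test \eqref{e.v} with $\dot U$, and the last equation with $v$. This shows that the derivative equals $\eps^d\int J\,dt$.
\end{proof}

The next estimates do not depend on the size of $c$.

\begin{lemma}\label{l.v}
The solution of \eqref{e.v} satisfies $|v|\le C$ and
\begin{equation}\label{e.ven}
\iint_D|\nabla v|^2+c\,(v-\zeta)^2\le C,\qquad \int\fint_{B^\eps}|\nabla v|^2\,dx\,dt\le C\eps^{-2}.
\end{equation}
If $r\le1$ and $U(t,\cdot)>\delta$ in $B_r(x)$, then $|\nabla\cdot b\nabla v(t,\cdot)|\le Cr^{-2}$ in $B_{r/2}(x)$.
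\end{lemma}

\begin{proof}
Let $w$ solve \eqref{e.v} with $c=0$ and right-hand side $1$. Then $0\le w\le C$, and $\pm(1+w)$ are barriers for $v$. Next, test \eqref{e.v} with $\eta^2(v-\zeta)$, where $\eta=\eta(x)$. The boundary term at $t=0$ has the favorable sign, so
\[
\iint_D\eta^2\big(|\nabla v|^2+c\,(v-\zeta)^2\big)\le C\int_D(\eta^2+|\nabla\eta|^2)\,dx .
\]
Taking $\eta=1$, and then a cutoff function at scale $\eps$, gives \eqref{e.ven}.

For $\kappa=0$, the last assertion holds because $c=0$ in $B_r(x)$. Let $\kappa=1$. Since $U$ is nondecreasing in time, $-\partial_tv-\nabla\cdot b\nabla v=\psi$ in $(t,\infty)\times B_r(x)$. The matrix $b$ is symmetric and independent of time. We may therefore test with $\eta^2\partial_tv$, for a space-time cutoff $\eta$. Together with Caccioppoli's inequality, this bounds the mean square of $\partial_tv$ over $(t,t+r^2)\times B_{3r/4}(x)$ by $Cr^{-4}$. The function $\partial_tv$ solves the same backward equation with source $\partial_t\psi$. Moser's local bound then gives $|\partial_tv|\le Cr^{-2}$ on $[t,t+r^2/2)\times B_{r/2}(x)$, and the claim follows from the equation.
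\end{proof}

We come to the main estimate.

\begin{lemma}\label{l.key}
Let $K_z=K(\tau_z\om)$. For all $s$, we have $\int J(s,t)^2\,dt\le CK_z^4$. In particular, $|\Delta_z|\le C\eps^dK_z^2$.
\end{lemma}

\begin{proof}
Fix $t$, let $x_0=\eps z$, and write $A(w)=(\fint_{B^\eps}|\nabla w(t,\cdot)|^2)^{1/2}$. Then $|J|\le C(1+A(U)A(v))$. We claim that
\begin{equation}\label{e.prod}
A(U)\,A(v)\le CK_z^2+CK_z\,\eps A(v).
\end{equation}
In view of \eqref{e.ven}, this proves the lemma.

If $|x_0|\ge R_0+1$, then $U\le\delta$ and $g=0$ in $B_1(x_0)$. By \eqref{e.ext}, $A(U)\le C\eps$, and \eqref{e.prod} holds. Otherwise $B_4(x_0)\subset D$, and we set
\[
r=\min\big\{1,\ \dist(x_0,\{U(t,\cdot)\le\delta\})\big\},\qquad \tilde r=\max\{r,4\rho\eps\}\le1 .
\]
We have $U(t,\cdot)\le C\tilde r^2$ in $B_{\tilde r}(x_0)$. If $r=1$, this follows from $U\le C$. If $r<1$, it follows from \eqref{e.harnack} in $B_{2\tilde r}(x_0)$, because $\delta\le\tilde r^2$. The rescaled Lemma \ref{l.lip} then gives
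\[
A(U)\le CK_z\,\tilde r .
\]
If $r\le4\rho\eps$, this already yields \eqref{e.prod}. If $r>4\rho\eps$, we apply Lemma \ref{l.lip} to $v(t,\cdot)$ in $B_{r/2}(x_0)$. By Lemma \ref{l.v},
\[
A(v)\le CK_z\big(r^{-1}+r\cdot r^{-2}\big)\le CK_z/r .
\]
Hence $A(U)A(v)\le CK_z^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.size}]
The variable $\widetilde Z^\eps$ depends only on the $\om_z$ with $\eps z\in B_{R_0+6}$. Since $\E[\widetilde Z^\eps(\om^z)|\cF_z]=\E[\widetilde Z^\eps|\cF_z^-]$, we have
\begin{equation}\label{e.mart}
\widetilde Z^\eps-\E\widetilde Z^\eps=\sum_zP_z\widetilde Z^\eps=\sum_zP_z\Delta_z .
\end{equation}
The $P_z$ are orthogonal projections with mutually orthogonal ranges. By Lemma \ref{l.key},
\[
\Var\widetilde Z^\eps\le\sum_z\E\Delta_z^2\le C\eps^d .
\]
We conclude by \eqref{e.penerr}.
\end{proof}

\section{Limiting Distributions of the Fluctuations}\label{s.distr}

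\subsection{Expansion formula and overview of proof}
In this section the hypotheses of Theorem \ref{t.clt} are in force. Let $\Gamma_z=\Gamma(\tau_z\om,\tau_z\om')$ and $M_z=P_z\Gamma_z=M\circ\tau_z$. By Lemma \ref{l.homog}(i), $|\Gamma|\le CK^2$. For $\xi\in L^2(\R^d)$ with compact support, let $\xi_z$ be its average over $\eps(z+[0,1)^d)$, and define
\[
W^\eps(\xi)=\eps^{d/2}\sum_z\xi_z\cdot M_z .
\]
We shall prove the expansion
\begin{equation}\label{e.expan}
\eps^{-d/2}\big(Z^\eps(\psi,\zeta)-\E Z^\eps(\psi,\zeta)\big)-W^\eps(\xi_{\psi,\zeta})\longrightarrow0\qquad\text{in mean square}.
\end{equation}
We first identify the limit of $v$, and then that of the response $\Delta_z$. The limit law of $W^\eps$ will follow from a martingale central limit theorem.

\begin{lemma}\label{l.vconv}
In the setting of Lemma \ref{l.homog}, let $v^\eps$ solve \eqref{e.v} in the medium $(b^\eps,h^\eps)$. Then $v^\eps$ converges, locally uniformly in $\Om$, to the solution $\bar v$ of \eqref{e.vbar}. This solution is bounded, and so is $\xi_{\psi,\zeta}$.
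\end{lemma}

\begin{proof}
By Lemma \ref{l.v}, a subsequence of $v^\eps$ converges weakly in $L^2(dt;H^1)$ to a bounded function $v_0$. On each compact subset of $\Om$, we have $c=0$ for small $\eps$, by Lemma \ref{l.homog}(iii). The interior H\"older estimate shows that the convergence is locally uniform in $\Om$. Applying Lemma \ref{l.homog}(ii) to time averages gives
\[
-\kappa\,\partial_tv_0-\nabla\cdot\bar a\nabla v_0=\psi\quad\text{in }\Om .
\]

Let $E$ be a compact subset of $\cO\setminus\overline\Om$ whose points lie in $D$ and have $t\le T$. By Lemma \ref{l.homog}(iii) and \eqref{e.ext}, $\beta(U^\eps)\to0$ in $L^1(E)$. By \eqref{e.beta}, $c\ge(\Lambda\delta)^{-1}$ on $E$, except on a set whose measure tends to zero. Since $v^\eps$ is bounded, \eqref{e.ven} shows that $v^\eps-\zeta\to0$ in $L^2(E)$.

By Lemma \ref{l.unique}(i), $v_0-\zeta$ therefore vanishes a.e.\ outside $\Om$. By part (ii) of that lemma it belongs to $\cV$, so $v_0$ solves \eqref{e.vbar}. By part (iii), the whole family converges.

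Finally, let $(t,x)\in\Om$ and $r=\min\{1,\dist(x,\partial\Om_t)\}$. By \eqref{e.harnack} and the interior gradient estimate for constant coefficients, $|\nabla\bar u(t,x)|\le Cr$. The function $\bar v$ is bounded and solves its equation in $[t,\infty)\times B_r(x)$, so $|\nabla\bar v(t,x)|\le C/r$. Thus $\xi_{\psi,\zeta}$ is bounded.
\end{proof}

\subsection{Limiting distribution}
Write $\xi=\xi_{\psi,\zeta}$.

\begin{lemma}\label{l.point}
For almost every $x\in\R^d$, with $z=\lfloor x/\eps\rfloor$,
\[
\lim_{\eps\to0}\E\big|\eps^{-d}\Delta_z-\xi(x)\cdot\Gamma_z\big|^2=0 .
\]
\end{lemma}

\begin{proof}
Let $x_\eps=\eps z$. By stationarity, we may replace $\Gamma_z$ by $\Gamma$ and compute $\Delta_z$ in the media $(a_s,f_s)((\cdot-x_\eps)/\eps)$. After this replacement, Lemma \ref{l.key} holds with $K$ in place of $K_z$. Fix $\om$ as in Lemma \ref{l.homog}, and fix $\om'$ and $s$. By Lemma \ref{l.unique}(i), we may assume that $(t,x)\notin\partial\Om$ for almost every $t$.

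\emph{Points in the fluid.} Let $(t,x)\in\Om$. For small $\eps$, we have $U^\eps(t,\cdot)>\delta$, and hence $\beta(U^\eps)=1$, in a fixed ball around $x$. In a smaller ball, $U^\eps(t,\cdot)$ and $v^\eps(t,\cdot)$ converge uniformly to the $C^1$ functions $\bar u(t,\cdot)$ and $\bar v(t,\cdot)$. By Lemmas \ref{l.well} and \ref{l.v}, both satisfy the remaining hypothesis of Lemma \ref{l.homog}(iv). Put $p=\nabla\bar u(t,x)$ and $q=\nabla\bar v(t,x)$. Changing variables in \eqref{e.J}, we obtain
\begin{equation}\label{e.Jlim}
J(s,t)\longrightarrow-\int_{B_\rho}\nabla H^s_q\cdot(a-a')\nabla H^s_p\,dy+(\zeta-\bar v)(t,x)\int_{B_\rho}(f-f')\,dy .
\end{equation}

\emph{Points outside the fluid.} Let $(t,x)\notin\overline\Om$. For small $\eps$, we have $U^\eps(t,\cdot)\le\delta$ and $g=0$ near $x$. By \eqref{e.ext},
\[
|J(s,t)|\le C\delta\eps^{-2}\big(1+\eps A(v^\eps)\big).
\]
Now $\delta\eps^{-2}=\eps^d$, and $\eps A(v^\eps)$ is bounded in $L^2(dt)$ by \eqref{e.ven}. Hence $J(s,\cdot)\to0$ in measure on the set of these times.

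By Lemma \ref{l.key}, $J(s,\cdot)$ is bounded in $L^2(dt)$, so we may integrate these limits in $t$. The result is bounded by $CK^2$, so we may also integrate in $s$. Comparing \eqref{e.Jlim} with \eqref{e.Gamma} and \eqref{e.xi}, we find that $\eps^{-d}\Delta_z\to\xi(x)\cdot\Gamma$ almost surely. Since $\E K^4<\infty$, the convergence also holds in mean square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.clt}]
\emph{The expansion.} By \eqref{e.mart}, orthogonality and Jensen's inequality,
\begin{align*}
\E\big|\eps^{-d/2}(\widetilde Z^\eps-\E\widetilde Z^\eps)-W^\eps(\xi)\big|^2
&\le\eps^d\sum_z\E\big|\eps^{-d}\Delta_z-\xi_z\cdot\Gamma_z\big|^2\\
&\le\int_{\R^d}\E\big|\eps^{-d}\Delta_{\lfloor x/\eps\rfloor}-\xi(x)\cdot\Gamma_{\lfloor x/\eps\rfloor}\big|^2\,dx .
\end{align*}
The integrand vanishes outside a fixed ball. It is bounded by Lemmas \ref{l.key} and \ref{l.vconv}, and it tends to zero a.e.\ by Lemma \ref{l.point}. Together with \eqref{e.penerr}, this proves \eqref{e.expan}.

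\emph{The law of $W^\eps$.} We use McLeish's theorem \cite{Mc}. Suppose that, in a triangular array of martingale differences, the largest term tends to zero in $L^2$ and the sum of the squares tends in probability to a constant $\sigma^2$. Then the sum converges in distribution to $\mathcal N(0,\sigma^2)$.

Since $\E W^\eps(\xi)^2\le C\|\xi\|_{L^2}^2$, with $C$ depending on $Q$, it suffices to consider continuous $\xi$ with compact support. Taken in lexicographic order, the terms $\eps^{d/2}\xi_z\cdot M_z$ are martingale differences. There are $O(\eps^{-d})$ nonzero terms, and the $M_z$ are identically distributed and square integrable. So the largest term tends to zero in $L^2$. By the ergodic theorem,
\[
\eps^d\sum_z(\xi_z\cdot M_z)^2\longrightarrow\int\xi\cdot Q\xi\,dx\qquad\text{in probability}.
\]
Thus $W^\eps(\xi)\to W(\xi)$ in distribution. All the maps involved are linear in the test functions. By the Cram\'er--Wold device, we obtain joint convergence for any finite number of them.

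\emph{Tightness.} Let $Y^\eps$ be either of the two rescaled fields, and let $\alpha\in C_c^\infty(\cO)$. Choose $m'$ with $1+\frac{d+\kappa}2<m'<m$. Apply Theorem \ref{t.size} to the real and imaginary parts of $\alpha e^{ik\cdot}$. This gives
\[
\E\|\alpha Y^\eps\|_{H^{-m'}}^2\le C_\alpha\int_{\R^{d+\kappa}}(1+|k|^2)^{1-m'}\,dk<\infty .
\]
On distributions with a fixed compact support, $H^{-m'}$ embeds compactly in $H^{-m}$. The laws are therefore tight, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.hs}]
(i) We use two facts from \cite[Chapters 6 and 9]{AH}. The quasi-continuous representative of $w\in H^1(\R^d)$ has a Lebesgue point at every point outside a set of zero capacity. Moreover, $w\in H^1_0(\Om)$ if and only if this representative vanishes on $\R^d\setminus\Om$ outside a set of zero capacity.

Let $w=0$ a.e.\ outside $\Om$. At a nonsingular point of $\R^d\setminus\Om$, the zero set of $w$ has positive upper density. If this point is a Lebesgue point, the value of $w$ there is zero. This proves [S].

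(ii) Condition [A3] was verified in the proof of Lemma \ref{l.expand}. Let $V_t$ be the closed subspace of $H^1(\R^d)$ formed by the functions that vanish a.e.\ outside $\Om_t$. By Lemma \ref{l.expand},
\[
H_0^1(\Om_t)\subset V_t\subset H_0^1(\Om_{t'})\qquad\text{for }1\le t<t' .
\]
For each $t$ at which [S] fails, choose a unit vector in $V_t$ orthogonal to $H_0^1(\Om_t)$. These vectors are pairwise orthogonal, so there are at most countably many such $t$. At all other times, \eqref{e.expan} holds with the same $W^\eps$. This gives the joint convergence.
\end{proof}

\section{Further Discussions}\label{s.disc}

\subsection{Nondegeneracy of the limit}
The order $\eps^{d/2}$ is attained in the simplest example. Let $\kappa=0$, $f=1$ and $g\not\equiv0$, and assume [A3] and [S]. Let $a=\om_zI$ on $z+\square$, where $\square=[-\frac12,\frac12)^d$ and $\om_0$ is not deterministic.

Let $\gamma(\lambda)$ be the mean of $\int_\square|\nabla H_{e_1}|^2$ when the conductivity in $\square$ is set to $\lambda$. Then $\gamma(\lambda)>0$. Otherwise $\nabla H_{e_1}=0$ in $\square$ almost surely, and $H_{e_1}$ would be harmonic for every value of the conductivity in $\square$. By the uniqueness in Lemma \ref{l.homog}(i), this contradicts $\E\int_\square(e_1+\nabla\phi_{e_1})=e_1$.

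By cubic symmetry,
\[
\E[\Gamma\,|\,\om_0,\om_0']=\Big(I\int_{\om_0'}^{\om_0}\gamma(\lambda)\,d\lambda,\ 0\Big).
\]
So the matrix part of $\E[M|\om_0]$ is a nonconstant centered multiple of $I$. Jensen's inequality then gives, for some $c_1>0$,
\[
\Var W(\xi_{\psi,\zeta})\ge c_1\int_\Om(\nabla\bar v\cdot\nabla\bar u)^2\,dx .
\]
If $\zeta=0$, the right-hand side is positive whenever $\int\psi\bar u\ne0$, since $\bar a$ is scalar and $\int\nabla\bar v\cdot\bar a\nabla\bar u=\int\psi\bar u$. If $\psi=0$ and $\zeta=x_1$ on $B_{R_0+1}$, then $\bar v=x_1$ in $\Om$, and the right-hand side equals $c_1\int(\partial_1\bar u)^2>0$. Thus the center of mass of the fluid has nondegenerate Gaussian fluctuations of order $\eps^{d/2}$.

\subsection{Further studies}
Several questions are not settled here. First, we center at the expectation, as in the linear theory of \cite{GM,DGO}, and we give no rate for the deterministic error $\E u^\eps-\bar u$. It would be of interest to know whether this error is negligible in dimensions two and three, as it is in \cite{BJ}.

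Second, Theorem \ref{t.size} holds without [S], but we do not identify the limit when [S] fails. This can happen when two fronts of a Hele-Shaw flow meet along a hypersurface. By Mignot's theorem \cite{Mi}, the directional derivative of the solution map is in general given by a variational inequality rather than by a linear equation. This suggests non-Gaussian limits at such times.

Finally, we observe the free boundary through test functions, and for the Stefan problem these include an average in time. The law of its position at a single point remains open. So does the two-phase problem, where the monotonicity in time used in Lemma \ref{l.v} is lost.

\begin{thebibliography}{99}
\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{AK} G. Aleksanyan and T. Kuusi, Quantitative homogenization for the obstacle problem and its free boundary, arXiv preprint, 2021.
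\bibitem{AFK} S. Armstrong, S.~J. Ferguson and T. Kuusi, Homogenization, linearization, and large-scale regularity for nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} 74 (2021).
\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019.
\bibitem{AS} S. Armstrong and C. Smart, Quantitative stochastic homogenization of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{Bal} G. Bal, Central limits and homogenization in random media, \emph{Multiscale Model. Simul.} 7 (2008).
\bibitem{BJ} G. Bal and W. Jing, Fluctuations in the homogenization of semilinear equations with random potentials, \emph{Comm. Partial Differential Equations} 41 (2016).
\bibitem{BSW} M. Biskup, M. Salvi and T. Wolff, A central limit theorem for the effective conductance: linear boundary data and small ellipticity contrasts, \emph{Comm. Math. Phys.} 328 (2014).
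\bibitem{BH} I. Blank and Z. Hao, The mean value theorem and basic properties of the obstacle problem for divergence form elliptic operators, \emph{Comm. Anal. Geom.} 23 (2015).
\bibitem{Da} D. Darrow, Scaling limits of fluctuations of extended-source internal DLA, \emph{J. Anal. Math.} 150 (2023).
\bibitem{dBL} E. del Barrio and J.-M. Loubes, Central limit theorems for empirical transportation cost in general dimension, \emph{Ann. Probab.} 47 (2019).
\bibitem{DGO} M. Duerinckx, A. Gloria and F. Otto, The structure of fluctuations in stochastic homogenization, \emph{Comm. Math. Phys.} 377 (2020).
\bibitem{FOP} R. Figari, E. Orlandi and G. Papanicolaou, Mean field and Gaussian approximation for partial differential equations with random coefficients, \emph{SIAM J. Appl. Math.} 42 (1982).
\bibitem{FN} J. Fischer and S. Neukamm, Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems, \emph{Arch. Ration. Mech. Anal.} 242 (2021).
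\bibitem{GM} Y. Gu and J.-C. Mourrat, Scaling limit of fluctuations in stochastic homogenization, \emph{Multiscale Model. Simul.} 14 (2016).
\bibitem{JLS} D. Jerison, L. Levine and S. Sheffield, Internal DLA and the Gaussian free field, \emph{Duke Math. J.} 163 (2014).
\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov and O.~A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
\bibitem{KM1} I.~C. Kim and A. Mellet, Homogenization of a Hele-Shaw problem in periodic and random media, \emph{Arch. Ration. Mech. Anal.} 194 (2009).
\bibitem{KM2} I.~C. Kim and A. Mellet, Homogenization of one-phase Stefan-type problems in periodic and random media, \emph{Trans. Amer. Math. Soc.} 362 (2010).
\bibitem{Mc} D.~L. McLeish, Dependent central limit theorems and invariance principles, \emph{Ann. Probab.} 2 (1974).
\bibitem{Mi} F. Mignot, Contr\^ole dans les in\'equations variationelles elliptiques, \emph{J. Funct. Anal.} 22 (1976).
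\bibitem{Ro} J.-F. Rodrigues, Free boundary convergence in the homogenization of the one phase Stefan problem, \emph{Trans. Amer. Math. Soc.} 274 (1982).
\end{thebibliography}

\end{document}
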